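\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Haus}{\mathcal H}
\newcommand{\psp}{\sigma_{\rm pt}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}

\numberwithin{equation}{section}

\begin{document}

\title[The cut-off phenomenon for tuples of operators]{The cut-off phenomenon\\ for arbitrary tuples of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T_1,\ldots,T_d$ be bounded operators on a separable Hilbert space whose commutators $[T_i^*,T_j]$ lie in the Schatten class $\Sch_p$, $p>1$. We prove that their joint eigenvalues form a set of zero $2p$-dimensional Hausdorff measure. For every $p\leq d$ this fails in the weak class $\Sch_{p,\infty}$. In particular, no nonzero Hilbert module of holomorphic functions of $k\geq2$ variables is $k$-essentially normal, so the exponent in the Arveson--Douglas conjecture cannot be lowered by any choice of norm. For modules over a ball we also find the least possible rate at which the critical Schatten norm diverges.
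\end{abstract}

\maketitle

\section{Introduction and main results}

In harmonic analysis, in complex analysis and in operator theory one repeatedly finds that commutators in more than one variable cannot be very small. There is a critical Schatten class, determined by the dimension, which they enter only in trivial cases. This is called the cut-off phenomenon. The purpose of this paper is to show that, for tuples of operators, the cut-off is forced by the size of the set of joint eigenvalues alone.

The classical example is due to Janson and Wolff \cite{JW}: the commutators of a function with the Riesz transforms on $\mathbb R^n$, $n\geq2$, lie in $\Sch_n$ only if the function is constant. Similarly, a nonzero Hankel operator with antiholomorphic symbol never lies in $\Sch_{2d}$ on the Bergman space of the ball of $\C^d$, $d\geq2$ \cite{AFJP,Wa}, or of a strongly pseudoconvex domain \cite{Li}.

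A commuting tuple $T=(T_1,\ldots,T_d)$, or the Hilbert module over $\C[z_1,\ldots,z_d]$ that it defines, is called \emph{$p$-essentially normal} if $[T_i^*,T_j]\in\Sch_p$ for all $i,j$. For $d\geq2$, the coordinate multipliers on the Drury--Arveson space $H^2_d$ have this property exactly when $p>d$ \cite[Proposition 5.3]{Ar1}. The conjecture of Arveson \cite{Ar2} and Douglas \cite{Do1} says that a homogeneous quotient of $H^2_d\otimes\C^r$ supported on a variety of dimension $k$ has it for all $p>k$. This was recently proved by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang \cite{DFT1}, and homogeneity was removed in \cite{DFT2}.

These are upper bounds for particular norms. We are concerned with the converse problem: ``{\it Can any Hilbert module of functions on a set of complex dimension $k\geq2$, whatever its norm, be $p$-essentially normal for some $p\leq k$?}'' To our knowledge, this had been answered only for special families of modules. We show that the answer is always negative, and we determine the critical exponent for sets of every real dimension greater than two.

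\subsection{The size of the joint point spectrum}

Throughout, $H$ is a separable complex Hilbert space and $T=(T_1,\ldots,T_d)$ is a tuple of bounded operators on $H$, which need not commute. We put
$$
\psp(T)=\Big\{z\in\C^d:\ \bigcap_{j=1}^d\ker(T_j-z_j)\neq\{0\}\Big\},
\qquad
C(T)=\sum_{j=1}^d\big(T_jT_j^*-T_j^*T_j\big).
$$
We write $C(T)_+$ for the positive part of $C(T)$ and $\Haus^s$ for the $s$-dimensional Hausdorff measure on $\C^d=\mathbb R^{2d}$. Here is our main result.

\begin{thm}\label{main}
Let $1<p<\infty$. If $C(T)_+\in\Sch_p$, then $\Haus^{2p}(\psp(T))=0$.
\end{thm}

For a $p$-essentially normal tuple the theorem applies to both $T$ and $T^*$. It fails for $p\leq1$, since the backward shift has a self-commutator of rank one and a disc of eigenvalues. The next theorem shows that it is sharp for every $p\in(1,d]$. (For $p>d$ the conclusion is trivial.)

\begin{thm}\label{sharp}
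Let $0<p\leq d$. There is a commuting $d$-tuple $T$ such that $[T_i^*,T_j]\in\Sch_{p,\infty}$ for all $i,j$ and $\Haus^{2p}(\psp(T))>0$.
\end{thm}

The problem stated above is settled by applying Theorem \ref{main} to adjoints of multiplication operators.

\begin{cor}\label{modules}
Let $H$ be a separable Hilbert space of $\C^r$-valued functions on a set $X\subset\C^d$, with continuous point evaluations and no common zero. If the coordinate functions act on $H$ as a $p$-essentially normal tuple, $p>1$, then $\Haus^{2p}(X)=0$.

In particular, a nonzero Hilbert module of holomorphic functions with continuous point evaluations on a complex submanifold of dimension $k\geq2$ of a domain in $\C^d$ is never $k$-essentially normal.
\end{cor}

As an illustration, let $M\subset\C[z_1,\ldots,z_d]^r$ be a submodule and let
$$
Z=\big\{z\in\C^d:\ \{P(z):P\in M\}\neq\C^r\big\}
$$
be the support of the quotient module. Let $S$ be the compression of the coordinate multipliers to the orthogonal complement of $M$ in $H^2_d\otimes\C^r$. By \cite[Theorem 1.2]{DFT2}, if $k=\dim Z>0$, then $S$ is $p$-essentially normal for all $p>k$.

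\begin{cor}\label{quotients}
If $k=\dim Z\geq2$ and a $k$-dimensional component of $Z$ meets the open unit ball, then $S$ is $p$-essentially normal if and only if $p>k$.
\end{cor}

We now compare Theorem \ref{main} with earlier work. The closest result is that of Chavan and Yakubovich \cite{CY}, who proved that a noncompact weighted shift in $d\geq2$ variables with $U(d)$ symmetry is not $d$-essentially normal. Their proof uses the symmetry to reduce to a single sequence of weights. (It also covers shifts with few eigenvalues, about which our theorem says nothing.) For quotient modules, Douglas \cite[end of Section 3]{Do2} refers to \cite{DV} for a lower bound on $p$. That paper shows that extensions of $C(\mathbb S^{2d-1})$ with commutators in $\Sch_{d-1}$ are trivial. It thus requires a nontrivial index and stops one unit short of the cut-off. In \cite[Theorem 11.1]{DFT2}, the failure of the endpoint is verified for an explicit family of ideals.

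Theorem \ref{main} assumes no symmetry, cyclicity, hyponormality or Fredholm property. Nor does it assume any regularity of the eigenvectors as functions of the eigenvalue. This last point matters already for one operator: Carey and Pincus \cite{CP} constructed an operator with self-commutator of rank one whose eigenvalues form a nowhere dense set of positive area. A different link between trace ideals and fractional dimension, concerning the diagonalisation of commuting self-adjoint tuples, was found by David and Voiculescu \cite{DaV}.

\subsection{The optimal constant for holomorphic eigenvectors}

When the eigenvectors depend holomorphically on the eigenvalue, a separate and more elementary argument gives quantitative information. If $C(T)_+$ is compact, we denote its singular values by $\lambda_1\geq\lambda_2\geq\ldots\geq0$.

\begin{thm}\label{ball}
Let $2\leq k\leq d$ and $B=\{w\in\C^k:|w|<R\}$. Let $f:B\to\C^d$ be holomorphic with $f_j(w)=w_j$ for $j\leq k$. Assume that $\gamma_1,\ldots,\gamma_m:B\to H$ are holomorphic, that $\gamma_1(0),\ldots,\gamma_m(0)$ are linearly independent, and that $T_j\gamma_i(w)=f_j(w)\gamma_i(w)$ for all $i,j,w$. If $C(T)_+$ is compact, then
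$$
\liminf_{n\to\infty}\frac1{\log n}\sum_{a=1}^n\lambda_a^k\ \geq\ m\Big(\frac{k-1}{\pi}\Big)^k\Vol(B).
$$
Equality is attained for all $k$, $d$, $m$ and $R$.
\end{thm}

Thus, in the holomorphic case, even $\lambda_n=o(n^{-1/k})$ is impossible. The proof shows that the Drury--Arveson, Hardy and Bergman modules minimise the left side among all essentially normal modules of holomorphic functions on the unit ball with no common zero. We leave open whether $B$ can be replaced by an arbitrary domain.

We prove Theorem \ref{main} by contradiction, in three steps. Integrating eigenvectors against a Frostman measure $\mu$ gives a Hilbert--Schmidt operator $J$ which intertwines the coordinate multipliers $N_j$ on $L^2(\mu)$ with the $T_j$. The first step (Section \ref{sec:abstract}) shows that $C(T)$ controls the commutators of the $N_j$ with functions of $J^*J$. The second step (Section \ref{sec:estimates}) rescales the eigenvectors so that the singular functions of $J$ are evenly spread. An uncertainty principle then bounds the same commutators from below, which yields a bound on the singular values of $J$. The rescaling has a free parameter, and in the third step (Section \ref{sec:main}) we use it to bound the mass of $\mu$ by an arbitrarily short tail of a convergent integral.

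Section \ref{sec:prelim} contains notation and the choice of $\mu$. Theorems \ref{sharp} and \ref{ball} are proved in Sections \ref{sec:sharp} and \ref{sec:ball}, which are independent of Sections \ref{sec:abstract}--\ref{sec:main}.

\section{Preliminaries and notations}\label{sec:prelim}

\subsection{Trace ideals}

Inner products are linear in the first variable. For a compact operator $A$ we denote by $s_1(A)\geq s_2(A)\geq\ldots$ its singular values. We write $A\in\Sch_p$ if $\sum_ns_n(A)^p<\infty$, and $A\in\Sch_{p,\infty}$ if $s_n(A)=O(n^{-1/p})$. The Hilbert--Schmidt norm is $\|\cdot\|_2$. We need two standard facts; see \cite{Si}. First, a product of two operators in $\Sch_{2p,\infty}$ lies in $\Sch_{p,\infty}$. Second, if $C(T)_+$ is compact, $v_1,\ldots,v_n$ are orthonormal and $\varphi_1\geq\ldots\geq\varphi_n\geq0$, then
\begin{equation}\label{kyfan}
\sum_{a=1}^n\varphi_a\langle C(T)v_a,v_a\rangle\leq\sum_{a=1}^n\varphi_a\lambda_a .
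\end{equation}
This follows from Ky Fan's maximum principle by summation by parts.

\subsection{Measurable fields of eigenvectors}

Frostman's lemma \cite[Theorem 8.8]{Ma} states that a compact set $E$ with $\Haus^s(E)>0$ carries a nonzero finite Borel measure giving mass at most $r^s$ to every ball of radius $r$.

\begin{lem}\label{field}
Let $p>0$ and $\Haus^{2p}(\psp(T))>0$. Then there are a compact set $E\subset\psp(T)$, a nonzero finite Borel measure $\mu$ on $E$ with
\begin{equation}\label{frostman}
\mu(\{x:|x-y|<r\})\leq r^{2p}\qquad\text{for all}\ y\in\C^d,\ r>0,
\end{equation}
and a Borel map $E\ni x\mapsto\xi_x\in H$ with $\|\xi_x\|=1$ and $T_j\xi_x=x_j\xi_x$ for all $j$.
\end{lem}

\begin{proof}
Let $L_z=\sum_j(T_j-z_j)^*(T_j-z_j)$ and let $P_z$ be the orthogonal projection onto $\ker L_z=\bigcap_j\ker(T_j-z_j)$. The operators $(1+nL_z)^{-1}$ are norm continuous in $z$ and decrease strongly to $P_z$ as $n\to\infty$. Hence, for each $e\in H$, the map $z\mapsto P_ze$ is Borel and $z\mapsto\|P_ze\|^2=\langle P_ze,e\rangle$ is upper semicontinuous.

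It follows that the bounded set $\psp(T)$ is the union of the compact sets $\{z:\|P_ze\|\geq1/n\}$, where $n\geq1$ and $e$ runs through an orthonormal basis. One of these countably many sets, say $E$, has positive $\Haus^{2p}$ measure. With the corresponding $e$, put $\xi_x=P_xe/\|P_xe\|$, and take $\mu$ from Frostman's lemma.
\end{proof}

\section{An abstract intertwining inequality}\label{sec:abstract}

The idea of comparing traces of self-commutators through the singular vectors of an intertwining operator is due to Berger and Shaw \cite{BS1,BS2}. We need to retain the nonnegative remainder in this comparison, because it dominates the square of a commutator. For $\tau>0$ let
$$
\eta_\tau(h)=(1-\tau/h)_+\quad\text{for}\ h>0,\qquad\eta_\tau(0)=0.
$$

\begin{prop}\label{intertwining}
Let $A$ be a bounded operator on $H$, let $N$ be a bounded normal operator on a Hilbert space $H'$, and let $J:H'\to H$ be compact with $AJ=JN$. Then, for all $\tau>0$ and $q\geq2$,
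$$
\big\|[\eta_\tau(J^*J)^{q/2},N]\big\|_2^2\leq\frac q2\,\Tr\big(\eta_\tau(JJ^*)^{q-1}(AA^*-A^*A)\big).
$$
\end{prop}

Both sides are finite, since $\eta_\tau(J^*J)$ and $\eta_\tau(JJ^*)$ have finite rank.

\begin{proof}
Let $(h_a)$ be the nonzero eigenvalues of $J^*J$. Choose orthonormal bases $(u_a)$ of $(\ker J)^\perp$ and $(v_a)$ of the closure of the range of $J$ such that $Ju_a=h_a^{1/2}v_a$ and $J^*v_a=h_a^{1/2}u_a$. Let $P_0$ be the orthogonal projection onto $\ker J$, and put
$$
N_{ab}=\langle Nu_b,u_a\rangle,\qquad\eta_a=\eta_\tau(h_a),\qquad\varphi_a=\eta_a^{q-1},\qquad\psi_a=\eta_a^{q/2}.
$$
Only finitely many $\eta_a$ are nonzero. Together with Bessel's inequality, this makes all the sums below absolutely convergent.

\medskip

\emph{Step 1.} We bound the trace from below. The vector $Av_b=h_b^{-1/2}JNu_b$ lies in the range of $J$, and $\langle Av_b,v_a\rangle=(h_a/h_b)^{1/2}N_{ab}$. Therefore
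$$
\|Av_b\|^2=\sum_a\frac{h_a}{h_b}|N_{ab}|^2,\qquad\|A^*v_a\|^2\geq\sum_b\frac{h_a}{h_b}|N_{ab}|^2 .
$$
Denoting the trace in the proposition by $I$, we obtain
$$
I=\sum_a\varphi_a\big(\|A^*v_a\|^2-\|Av_a\|^2\big)\geq\sum_{a,b}(\varphi_a-\varphi_b)\frac{h_a}{h_b}|N_{ab}|^2 .
$$
Since $JN=AJ$, the operator $N$ leaves $\ker J$ invariant, and so $N^*$ leaves $(\ker J)^\perp$ invariant. Thus
$$
\|N^*u_a\|^2=\sum_b|N_{ab}|^2,\qquad\|Nu_b\|^2=\sum_a|N_{ab}|^2+\|P_0Nu_b\|^2 .
$$
By normality, $\sum_a\varphi_a\|N^*u_a\|^2=\sum_b\varphi_b\|Nu_b\|^2$, that is,
$$
\sum_{a,b}(\varphi_a-\varphi_b)|N_{ab}|^2=\sum_b\varphi_b\|P_0Nu_b\|^2 .
$$
Consequently,
\begin{equation}\label{lower}
I\geq\sum_{a,b}(\varphi_a-\varphi_b)\Big(\frac{h_a}{h_b}-1\Big)|N_{ab}|^2+\sum_b\varphi_b\|P_0Nu_b\|^2 .
\end{equation}

\medskip

\emph{Step 2.} Let $Y=\eta_\tau(J^*J)^{q/2}$. The commutator $[Y,N]$ vanishes on $\ker J$, so
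\begin{equation}\label{hs}
\|[Y,N]\|_2^2=\sum_{a,b}(\psi_a-\psi_b)^2|N_{ab}|^2+\sum_b\psi_b^2\|P_0Nu_b\|^2 .
\end{equation}
We compare \eqref{lower} and \eqref{hs} term by term. Clearly $\psi_b^2\leq\varphi_b\leq\frac q2\varphi_b$. For $h\geq h'>0$ one has $0\leq\eta_\tau(h)-\eta_\tau(h')\leq1-h'/h\leq h/h'-1$. Hence $|\eta_a-\eta_b|\leq|h_a/h_b-1|$ for all $a,b$. By the Cauchy--Schwarz inequality and the monotonicity of $\eta_\tau$,
\begin{align*}
(\psi_a-\psi_b)^2=\frac{q^2}4\Big(\int_{\eta_b}^{\eta_a}s^{\frac q2-1}\,ds\Big)^2
&\leq\frac{q^2}{4(q-1)}(\varphi_a-\varphi_b)(\eta_a-\eta_b)\\
&\leq\frac q2(\varphi_a-\varphi_b)\Big(\frac{h_a}{h_b}-1\Big).
\end{align*}
This gives $\|[Y,N]\|_2^2\leq\frac q2I$.
\end{proof}

\section{Singular value estimates}\label{sec:estimates}

In this section we fix $p$, $E$, $\mu$ and $(\xi_x)$ as in Lemma \ref{field}. Let $N_j$ be multiplication by $x_j$ on $L^2(\mu)$. For a bounded Borel function $g\geq0$ on $E$ we define $J_g:L^2(\mu)\to H$ by
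$$
J_gu=\int u(x)g(x)^{1/2}\xi_x\,d\mu(x).
$$
Then $T_jJ_g=J_gN_j$ and $(J_g^*v)(x)=g(x)^{1/2}\langle v,\xi_x\rangle$. The operator
$$
G_g=J_gJ_g^*=\int g(x)\langle\,\cdot\,,\xi_x\rangle\xi_x\,d\mu(x)
$$
is nonnegative, is of trace class and increases with $g$. We shall estimate its eigenvalues for a suitable $g$.

\subsection{A change of density}

The next lemma is an infinite-dimensional relative of Lewis' change of density \cite{Le}. The iteration in its proof is a regularised form of the one used by Tyler \cite{Ty} in statistics.

\begin{lem}\label{density}
For every $\theta>0$ there is a bounded Borel function $g\geq0$ such that
\begin{equation}\label{spread}
g(x)\langle(1+G_g)^{-1}\xi_x,\xi_x\rangle\leq\theta\qquad\text{for all}\ x\in E
\end{equation}
and
\begin{equation}\label{mass}
\Tr G_g(1+G_g)^{-1}\geq\tfrac12\theta\mu(E).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1.} We claim that $G_{\chi_F}$ has infinite rank whenever $\mu(F)>0$. If $v\in\ker G_{\chi_F}$, then $\langle v,\xi_x\rangle=0$ for almost every $x\in F$. Since $H$ is separable, $\xi_x\in(\ker G_{\chi_F})^\perp$ for almost every $x\in F$. There are infinitely many such $x$, because $\mu$ has no atoms. The corresponding vectors are linearly independent, since any finitely many of them are eigenvectors, with distinct eigenvalues, of a suitable linear combination of the $T_j$. This proves the claim.

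\medskip

\emph{Step 2.} Put $g_0=0$ and, writing $G_n=G_{g_n}$,
$$
g_{n+1}(x)=\frac{\theta}{\langle(1+G_n)^{-1}\xi_x,\xi_x\rangle}.
$$
Then $\theta\leq g_{n+1}\leq\theta(1+\|G_n\|)$, so each $g_n$ is bounded. If $g_{n-1}\leq g_n$, then $(1+G_n)^{-1}\leq(1+G_{n-1})^{-1}$ and thus $g_n\leq g_{n+1}$. By induction, the sequence $(g_n)$ increases. Hence
$$
g_n(x)\langle(1+G_n)^{-1}\xi_x,\xi_x\rangle=\theta\,\frac{g_n(x)}{g_{n+1}(x)}\leq\theta ,
$$
so every $g_n$ satisfies \eqref{spread}. Integration gives
\begin{equation}\label{tracebound}
\Tr G_n(1+G_n)^{-1}=\theta\int\frac{g_n}{g_{n+1}}\,d\mu\leq\theta\mu(E).
\end{equation}

Suppose that $g_n\to\infty$ on a set of positive measure. By Egorov's theorem there are a set $F$ with $\mu(F)>0$ and numbers $c_n\to\infty$ such that $g_n\geq c_n\chi_F$. Then, by Step 1,
$$
\Tr G_n(1+G_n)^{-1}\geq\Tr c_nG_{\chi_F}(1+c_nG_{\chi_F})^{-1}\to\infty ,
$$
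contradicting \eqref{tracebound}. So $g_n$ has a finite positive limit almost everywhere, and $g_n/g_{n+1}\to1$ almost everywhere. By dominated convergence the trace in \eqref{tracebound} tends to $\theta\mu(E)$. We take $g=g_n$ with $n$ large.
\end{proof}

\subsection{An uncertainty principle}

\begin{lem}\label{uncertainty}
Let $u_1,\ldots,u_n$ be orthonormal in $L^2(\mu)$ with $\sum_a|u_a|^2\leq D$ almost everywhere. Let $Y=\sum_a\psi_a\langle\,\cdot\,,u_a\rangle u_a$ with real $\psi_a$. Then
$$
\sum_{j=1}^d\|[Y,N_j]\|_2^2\geq\tfrac12(2D)^{-1/p}\sum_a\psi_a^2 .
$$
\end{lem}

\begin{proof}
The integral kernel $Y(x,y)=\sum_a\psi_au_a(x)\overline{u_a(y)}$ satisfies
$$
|Y(x,y)|^2\leq D\sum_a\psi_a^2|u_a(y)|^2,\qquad\iint|Y(x,y)|^2\,d\mu(x)\,d\mu(y)=\sum_a\psi_a^2 .
$$
Define $r$ by $Dr^{2p}=\frac12$. By \eqref{frostman}, the region $|x-y|<r$ contributes at most $\frac12\sum_a\psi_a^2$ to the double integral. Hence
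$$
\sum_j\|[Y,N_j]\|_2^2=\iint|x-y|^2|Y(x,y)|^2\,d\mu(x)\,d\mu(y)\geq\frac{r^2}2\sum_a\psi_a^2 ,
$$
as claimed.
\end{proof}

\subsection{A bound on the counting function}

We now combine the two lemmas with Proposition \ref{intertwining}. As in Moser's method for elliptic equations \cite{Mo}, it pays to test with a high power of the cut-off $\eta_\tau$. Here this suppresses the contribution of the small $\lambda_a$.

\begin{prop}\label{counting}
Assume that $C(T)_+$ is compact. Let $q\geq2$ and $\Phi(y)=\min\{y,y^q\}$. Let $g$ satisfy \eqref{spread}, and let $n(s)$ be the number of eigenvalues of $G_g$ greater than $s$. Then, for $0<\tau\leq1$,
$$
n(2\tau)\leq2^q\sum_{a\geq1}\Phi\Big(\frac{2q\lambda_a}{t}\Big),\qquad\text{where}\quad t=\Big(\frac{\tau}{4\theta}\Big)^{1/p}.
$$
\end{prop}

\begin{proof}
We use the notation $h_a,u_a,v_a,\eta_a$ of Section \ref{sec:abstract} with $J=J_g$, and we arrange the $h_a$ in nonincreasing order. We have $u_a(x)=h_a^{-1/2}g(x)^{1/2}\langle v_a,\xi_x\rangle$. Moreover, $h^{-1}\leq2\tau^{-1}(1+h)^{-1}$ for $h>\tau$. So \eqref{spread} gives
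$$
\sum_{h_a>\tau}|u_a(x)|^2\leq\frac2\tau\,g(x)\sum_a\frac{|\langle v_a,\xi_x\rangle|^2}{1+h_a}\leq\frac{2\theta}\tau .
$$
Apply Lemma \ref{uncertainty} with $D=2\theta/\tau$ to $Y=\eta_\tau(J^*J)^{q/2}$, then Proposition \ref{intertwining} to each pair $(T_j,N_j)$, and finally \eqref{kyfan}. This yields
$$
\frac t2\sum_a\eta_a^q\leq\sum_j\|[Y,N_j]\|_2^2\leq\frac q2\Tr\big(\eta_\tau(G_g)^{q-1}C(T)\big)\leq\frac q2\sum_a\eta_a^{q-1}\lambda_a .
$$
With $y_a=2q\lambda_a/t$ this reads $2\sum_a\eta_a^q\leq\sum_a\eta_a^{q-1}y_a$. For $0\leq\eta\leq1$ and $y\geq0$ we have $\eta^{q-1}y\leq\eta^q+\Phi(y)$, as one sees by separating the cases $y\leq\eta$ and $y>\eta$. Since $\sum_a\eta_a^q$ is finite, we conclude that $\sum_a\eta_a^q\leq\sum_a\Phi(y_a)$. It remains to observe that $\eta_a>\frac12$ when $h_a>2\tau$.
\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}\label{sec:main}

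\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\sum_a\lambda_a^p<\infty$ and $\Haus^{2p}(\psp(T))>0$. Choose $E$, $\mu$ and $(\xi_x)$ by Lemma \ref{field}. Let $q=p+1$, let $\Phi$ be as in Proposition \ref{counting}, and put
$$
W(t)=t^{p-1}\sum_{a\geq1}\Phi\Big(\frac{2q\lambda_a}t\Big),\qquad t>0 .
$$
Since $1<p<q$, we have for every $c\geq0$
$$
\int_0^\infty t^{p-1}\Phi(c/t)\,dt=\Big(\frac1{p-1}+\frac1{q-p}\Big)c^p .
$$
Hence $W$ is integrable on $(0,\infty)$.

Let $\theta>0$, take $g$ from Lemma \ref{density}, and let $(h_a)$ be the nonzero eigenvalues of $G_g$. By \eqref{mass},
$$
\tfrac12\theta\mu(E)\leq\sum_a\frac{h_a}{1+h_a}\leq\sum_a\min\{h_a,2\}=2\int_0^1n(2\tau)\,d\tau .
$$
We insert the bound of Proposition \ref{counting} and substitute $\tau=4\theta t^p$. The factor $\theta$ cancels, and we find
$$
\mu(E)\leq2^{q+4}p\int_0^{(4\theta)^{-1/p}}W(t)\,dt .
$$
Neither $\mu$ nor $W$ depends on $\theta$. Letting $\theta\to\infty$ we obtain $\mu(E)=0$, which is a contradiction.
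\end{proof}

\begin{proof}[Proof of Corollary \ref{modules}]
Let $T_j$ be the adjoint of multiplication by $z_j$. For $x\in X$ there is a $\zeta\in\C^r$ such that the functional $F\mapsto\langle F(x),\zeta\rangle$ on $H$ is nonzero. The vector representing it is a joint eigenvector of $T$ with eigenvalue $\bar x$. Complex conjugation preserves $\Haus^{2p}$, so Theorem \ref{main} gives the first assertion.

For the second assertion, take for $X$ the set of points of the submanifold at which some element of the module does not vanish. This set is nonempty and relatively open, so $\Haus^{2k}(X)>0$. The module is separable, since its elements are determined by their values on a countable set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quotients}]
Sufficiency is the result of \cite{DFT2} quoted in the introduction. For $z\in Z$ with $|z|<1$, choose $\zeta\neq0$ orthogonal to $\{P(z):P\in M\}$, and let $k_z\in H^2_d$ be the reproducing kernel at $z$. Then $k_z\otimes\zeta$ is orthogonal to $M$ and is a joint eigenvector of $S^*$ with eigenvalue $\bar z$. By assumption, these points $z$ form a set of positive $\Haus^{2k}$ measure. Theorem \ref{main} shows that $\sum_j[S_j^*,S_j]\notin\Sch_k$.
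\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

We reverse the construction of Section \ref{sec:estimates}: we choose a measure $\mu$ and a Hilbert--Schmidt operator $J$, and then solve $T_jJ=JN_j$ for $T_j$. The operator $J$ will be diagonal in a piecewise polynomial basis of the kind introduced by Alpert \cite{Al}. In this section $c$ denotes constants depending only on $p$ and $d$.

Let $\rho=2^{-d/p}\leq\frac12$, so that $4^d=\rho^{-2p}$. Let $\mu$ be the law of $(1-\rho)\sum_{n\geq0}\rho^n\omega_n$, where the $\omega_n$ are independent and uniformly distributed in $\{0,1\}^{2d}\subset\mathbb R^{2d}=\C^d$. The \emph{cubes of generation} $m$ are the $4^{dm}$ sets
$$
Q=x_Q+\rho^m[0,1]^{2d},\qquad x_Q=(1-\rho)\sum_{n<m}\rho^n\omega_n .
$$
They have disjoint interiors and $\mu$-null overlaps. The restriction of $\mu$ to $Q$ is $4^{-dm}$ times the image of $\mu$ under $y\mapsto x_Q+\rho^my$. In particular, every ball of radius $r$ has measure at most $cr^{2p}$, and so every set of positive $\mu$ measure has positive $\Haus^{2p}$ measure.

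Let $\Pi_m$ be the orthogonal projection in $L^2(\mu)$ onto the functions which, on each cube of generation $m$, are polynomials of degree at most $d+1$ in the $2d$ real variables. These projections increase strongly to the identity. Put $\Delta_0=\Pi_0$ and $\Delta_m=\Pi_m-\Pi_{m-1}$ for $m\geq1$. The rank of $\Delta_m$ is at most $c\rho^{-2pm}$. As before, $N_j$ is multiplication by $x_j$.

\begin{lem}\label{decay}
For $m\geq0$, $\ell\geq1$ and $1\leq j\leq d$,
$$
\|\Delta_{m+\ell}N_j\Delta_m\|+\|\Delta_mN_j\Delta_{m+\ell}\|\leq c\rho^{m+(d+2)\ell}.
$$
\end{lem}

\begin{proof}
Let $w$ be one of the functions $x_j$, $\bar x_j$, and let $u=\Pi_mu$. For a cube $Q$ of generation $m$, let $u_Q$ be the polynomial with $u_Q(y)=u(x_Q+\rho^my)$ on $[0,1]^{2d}$. Then
$$
(wu)(x_Q+\rho^my)=w(x_Q)u_Q(y)+\rho^mw(y)u_Q(y).
$$
The support of $\mu$ is a product of infinite subsets of $\mathbb R$, so no nonzero polynomial vanishes on it. By equivalence of norms in finite dimensions, the coefficients of $wu_Q$ are bounded by $c\|u_Q\|_{L^2(\mu)}$. By Taylor's formula, on each cube of generation $\ell-1$ the function $wu_Q$ differs from a polynomial of degree at most $d+1$ by at most $c\rho^{(d+2)\ell}\|u_Q\|_{L^2(\mu)}$. Since $\sum_Q\mu(Q)\|u_Q\|_{L^2(\mu)}^2=\|u\|^2$, we get
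$$
\|(1-\Pi_{m+\ell-1})(wu)\|\leq c\rho^{m+(d+2)\ell}\|u\|.
$$
The choice $w=x_j$ bounds the first norm in the lemma, and the choice $w=\bar x_j$ bounds the adjoint of the second operator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Step 1.} We construct the tuple. Let $b=2^{d+1}$ and
$$
K_{j,m}=\sum_{\ell\geq1}\Big((b^\ell-1)\Delta_mN_j\Delta_{m+\ell}+(b^{-\ell}-1)\Delta_{m+\ell}N_j\Delta_m\Big).
$$
Since $b\rho^{d+2}\leq\frac12$, Lemma \ref{decay} shows that the series converges in norm and that $\|K_{j,m}\|\leq c\rho^m$. The rank of $K_{j,m}$ is at most twice that of $\Delta_m$. Put
$$
K_j=\sum_{m\geq0}K_{j,m},\qquad T_j=N_j+K_j,\qquad J=\sum_{m\geq0}b^{-m}\Delta_m .
$$
Then $\Delta_mT_j\Delta_n=b^{n-m}\Delta_mN_j\Delta_n$ for all $m,n$, which means that $T_jJ=JN_j$. The $N_j$ commute and $J$ has dense range, so the $T_j$ commute.

\medskip

\emph{Step 2.} We find eigenvectors. Since $b^2>4^d$, the operator $J$ is Hilbert--Schmidt. Thus $Ju=\int u(x)\xi_x\,d\mu(x)$ for a square integrable map $x\mapsto\xi_x\in L^2(\mu)$. As $J$ is injective, $\xi_x\neq0$ almost everywhere. The relation $T_jJ=JN_j$ gives $T_j\xi_x=x_j\xi_x$ almost everywhere. So $\psp(T)$ has full $\mu$ measure, and $\Haus^{2p}(\psp(T))>0$.

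\medskip

\emph{Step 3.} We estimate the commutators. Let $s>0$, and suppose that operators $Y_m$ have rank at most $c\rho^{-2pm}$ and norm at most $c\rho^{sm}$. Approximating $\sum_mY_m$ by its partial sums, we see that it belongs to $\Sch_{2p/s,\infty}$. With $s=1$ this gives $K_j\in\Sch_{2p,\infty}$, and hence $[K_i^*,K_j]\in\Sch_{p,\infty}$.

For $n\geq m\geq1$, the projection $\Delta_n$ commutes with multiplication by any function which is constant on the cubes of generation $m-1$. The same is therefore true of $K_{j,m}$. One such function differs from $\bar x_i$ by at most $c\rho^m$ almost everywhere, so $\|[N_i^*,K_{j,m}]\|\leq c\rho^{2m}$. The observation above with $s=2$ gives $[N_i^*,K_j]\in\Sch_{p,\infty}$. Finally,
$$
[T_i^*,T_j]=[N_i^*,K_j]+[N_j^*,K_i]^*+[K_i^*,K_j]\in\Sch_{p,\infty},
$$
which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{ball}}\label{sec:ball}

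We test $C(T)$ on the spaces spanned by the Taylor coefficients of the $\gamma_i$. The trace identity \eqref{perimeter} below is familiar from Voiculescu's proof of the Berger--Shaw theorem \cite{Vo}. Measuring each coefficient against its predecessors in a monomial order, and taking geometric means, follows Zaharjuta \cite{Za}.

Write $\gamma_i(w)=\sum_\alpha\gamma_{\alpha,i}w^\alpha$, and let $\epsilon_1,\ldots,\epsilon_k$ be the unit multi-indices. Comparing coefficients gives
\begin{equation}\label{shift}
T_j\gamma_{\alpha,i}=\gamma_{\alpha-\epsilon_j,i},\qquad1\leq j\leq k,
\end{equation}
where the right side is zero if $\alpha_j=0$. For $j>k$, the vector $T_j\gamma_{\alpha,i}$ is a linear combination of the $\gamma_{\beta,i}$ with $|\beta|\leq|\alpha|$. The vectors $\gamma_{\alpha,i}$ are linearly independent. Indeed, given a nontrivial relation, choose $\alpha$ of maximal length among the multi-indices occurring in it. Applying $T_1^{\alpha_1}\cdots T_k^{\alpha_k}$ then gives a nontrivial relation among the $\gamma_i(0)$.

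Let $P_\ell$ be the orthogonal projection onto the span of the $\gamma_{\alpha,i}$ with $|\alpha|\leq\ell$. Its range is invariant under every $T_j$ and has dimension $n_\ell=m\binom{\ell+k}k$. Let $D_\ell=\binom{\ell+k-1}{k-1}$ be the number of multi-indices of length $\ell$.

\begin{lem}\label{telescoping}
There are real numbers $L_\ell$ with $\limsup_{\ell\to\infty}L_\ell/\ell\leq-2\log R$ such that
$$
\Tr P_\ell C(T)\geq mD_{\ell+1}\exp(L_\ell-L_{\ell+1})\qquad\text{for all}\ \ell\geq0 .
$$
\end{lem}

\begin{proof}
Order the pairs $(\alpha,i)$ first by $|\alpha|$, then lexicographically in $\alpha$, and then by $i$. Let $\delta_{\alpha,i}>0$ be the distance from $\gamma_{\alpha,i}$ to the span of its predecessors, and let $(e_{\alpha,i})$ be the orthonormal system given by the Gram--Schmidt process. The order is preserved by adding $\epsilon_j$. So, by \eqref{shift}, $T_j$ maps the predecessors of $\gamma_{\alpha+\epsilon_j,i}$ to predecessors of $\gamma_{\alpha,i}$ or to zero. Consequently,
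$$
\langle T_je_{\alpha+\epsilon_j,i},e_{\alpha,i}\rangle=\delta_{\alpha,i}/\delta_{\alpha+\epsilon_j,i},\qquad1\leq j\leq k .
$$
Since $T_jP_\ell=P_\ell T_jP_\ell$ for all $j\leq d$,
\begin{equation}\label{perimeter}
\Tr P_\ell C(T)=\sum_{j=1}^d\big(\|P_\ell T_j\|_2^2-\|T_jP_\ell\|_2^2\big)=\sum_{j=1}^d\|P_\ell T_j(1-P_\ell)\|_2^2 .
\end{equation}
Put $x_{\alpha,i}=\delta_{\alpha,i}^2\,\alpha!/|\alpha|!$. Keeping in \eqref{perimeter} only the matrix entries just computed, we get
$$
\Tr P_\ell C(T)\geq\sum_{i=1}^m\sum_{|\alpha|=\ell}\sum_{j=1}^k\frac{\alpha_j+1}{\ell+1}\cdot\frac{x_{\alpha,i}}{x_{\alpha+\epsilon_j,i}} .
$$
For fixed $\alpha$, the weights $(\alpha_j+1)/(\ell+1)$ add up to $D_{\ell+1}/D_\ell$. For a fixed value of $\alpha+\epsilon_j$, they add up to $1$. Let $L_\ell$ be the average of $\log x_{\alpha,i}$ over $|\alpha|=\ell$ and $1\leq i\leq m$. The weighted inequality between the arithmetic and geometric means now gives the stated lower bound.

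For $0<r<R$, the mean of $\|\gamma_i\|^2$ over the sphere of radius $r$ equals
$$
\sum_\alpha\|\gamma_{\alpha,i}\|^2\,\frac{r^{2|\alpha|}\,\alpha!}{|\alpha|!\,D_{|\alpha|}} .
$$
Since $\delta_{\alpha,i}\leq\|\gamma_{\alpha,i}\|$, it follows that $x_{\alpha,i}\leq c_rD_{|\alpha|}r^{-2|\alpha|}$ with $c_r$ independent of $\alpha$ and $i$. Thus $\limsup_\ell L_\ell/\ell\leq-2\log r$, and we let $r\to R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
\emph{Step 1.} Let $b_\ell=L_\ell-L_{\ell+1}$ and $B_\ell=b_1+\ldots+b_\ell=L_1-L_{\ell+1}$. By Lemma \ref{telescoping}, $\liminf_\ell B_\ell/\ell\geq2\log R$. Summation by parts gives
$$
\sum_{\ell=1}^\nu\frac{b_\ell}\ell=\sum_{\ell=1}^{\nu-1}\frac{B_\ell}{\ell(\ell+1)}+\frac{B_\nu}\nu\geq(2\log R-o(1))\sum_{\ell=1}^\nu\frac1\ell
$$
as $\nu\to\infty$. By Jensen's inequality,
\begin{equation}\label{logmean}
\liminf_{\nu\to\infty}\frac1{\log\nu}\sum_{\ell=1}^\nu\frac{e^{kb_\ell}}\ell\geq R^{2k}.
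\end{equation}

\medskip

\emph{Step 2.} Let $\Lambda_a=\lambda_1+\ldots+\lambda_a$. By \eqref{kyfan} and Lemma \ref{telescoping}, we have $\Lambda_a\geq mD_{\ell+1}e^{b_\ell}$ for $a\geq n_\ell$. Since $n_{\ell+1}-n_\ell=mD_{\ell+1}$,
$$
\sum_{n_\ell<a\leq n_{\ell+1}}\Big(\frac{\Lambda_a}a\Big)^k\geq mD_{\ell+1}\Big(\frac{mD_{\ell+1}}{n_{\ell+1}}\Big)^ke^{kb_\ell}=(1+o(1))\,\frac{mk^k}{(k-1)!}\cdot\frac{e^{kb_\ell}}\ell
$$
as $\ell\to\infty$. Hardy's inequality states that
$$
\sum_{a=1}^n\lambda_a^k\geq\Big(\frac{k-1}k\Big)^k\sum_{a=1}^n\Big(\frac{\Lambda_a}a\Big)^k .
$$
If $n_{\nu+1}\leq n<n_{\nu+2}$, then $\log n\sim k\log\nu$. Combining these facts with \eqref{logmean}, we arrive at
$$
\liminf_{n\to\infty}\frac1{\log n}\sum_{a=1}^n\lambda_a^k\geq\frac{m(k-1)^kR^{2k}}{k!}=m\Big(\frac{k-1}\pi\Big)^k\Vol(B).
$$

\medskip

\emph{Step 3.} It remains to exhibit cases of equality. Let $\sigma\geq1$, and let $H_\sigma$ be the space on the unit ball of $\C^k$ with reproducing kernel $(1-\langle z,w\rangle)^{-\sigma}$. The values $\sigma=1,k,k+1$ give the Drury--Arveson, Hardy and Bergman spaces. On $H_\sigma\otimes\C^m$, let $T_j$ be $R$ times the adjoint of multiplication by $z_j$ for $j\leq k$, and let $T_j=0$ for $j>k$. The kernel functions at $\bar w/R$, tensored with a basis of $\C^m$, satisfy the hypotheses of the theorem.

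Multiplication by $z_j$ on $H_\sigma$ is a weighted shift with squared weights $(\alpha_j+1)/(|\alpha|+\sigma)$. Hence $C(T)$ acts on the homogeneous polynomials of degree $\ell\geq1$ as the scalar
$$
R^2\Big(\frac{\ell+k}{\ell+\sigma}-\frac\ell{\ell+\sigma-1}\Big)\sim\frac{(k-1)R^2}\ell .
$$
These polynomials form a space of dimension $mD_\ell$. Therefore $n\lambda_n^k\to m(k-1)^kR^{2k}/k!$, and equality holds.
\end{proof}

\end{document}
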